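\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{Theorem*}{Theorem~\ref{th_main}}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf C}
\newcommand{\g}{\mathfrak g}
\newcommand{\gal}{\mathfrak{gal}}
\newcommand{\lie}{\mathfrak{lie}}
\newcommand{\rec}{\nabla^{\mathrm{rec}}}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\trdeg}{trdeg}

\title{Parallelisms \& Fundamental Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

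\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Bl\'azquez-Sanz and Casale: a rational
parallelism of centerless type is isogenous to an algebraic group exactly when
its reciprocal connection has a finite Galois group. The isogeny is the inverse
of a fundamental matrix of the connection, and the group is the Zariski closure
of its image.

\medskip
\noindent\emph{Key words:} parallelism; isogeny; adjoint group; fundamental
matrix; differential Galois theory

\noindent\emph{2020 Mathematics Subject Classification:} 12H05; 14L10; 53C05
\end{abstract}

\section{Introduction}

The purpose of this note is to give an elementary proof of the criterion that
recognizes algebraic groups, up to isogeny, among varieties with a rational
parallelism.

In the analytic category, a manifold parallelized by a Lie algebra $\g$ is
locally a Lie group, by Cartan's developing map \cite[Chapter~3]{Sharpe}. The
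algebraic situation is different. The developing map may be transcendental, and
there may be no algebraic group to develop into: Deligne showed that every
finite-dimensional complex Lie algebra, algebraic or not, parallelizes some
variety (see \cite[Appendix~B]{BC}). Bl\'azquez-Sanz and Casale
\cite[Theorem~4.6]{BC} proved that, for centerless $\g$, both obstructions are
detected by the reciprocal connection $\rec$, the linear differential equation of
the infinitesimal symmetries. Their result has been applied to transitive Lie
algebras of rational vector fields in \cite[Section~5]{BC} and \cite{CLPT}, and
Arenas Tirado, Bl\'azquez-Sanz and Casale \cite{ABC} have recently obtained a
criterion of the same kind for transitive finite-dimensional
$\mathcal D$-groupoids. A related criterion of Malgrange, in terms of a foliation
of the square of the variety, is discussed in \cite[Remark~4.10]{BC} and in the
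introduction of \cite{ABC}.

The proof in \cite{BC} finds the group first and the isogeny afterwards. It shows
that $\g$ is algebraic by studying a principal connection for the algebraic hull
of $\g$, together with an associated linear connection, a subconnection and a
quotient of it. It then introduces a second principal connection, the
Darboux--Cartan connection, and compares its Galois group with that of $\rec$. We
reverse the order. The inverse $F$ of a fundamental matrix of $\rec$ satisfies
$F^{-1}\dd F=\ad\omega$, so it is already a developing map, with values in
$\GL(\g)$. If $F$ is algebraic, the Zariski closure $Z$ of its image has dimension
at most $\dim\g$. But $Z$ contains its own stabilizer, which has dimension at
least $\dim\g$. Hence $Z$ is a group and $F$ is the isogeny. The argument needs no
algebraic hull, no principal connection and no comparison of Galois groups.

Two of its ingredients have precedents. For a pair of commuting parallelisms, the
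map to the adjoint group is written down, up to sign and inversion, in
\cite[Remark~4.8]{BC}. There it is derived from the algebraicity of $\g$, whereas
here it proves it. The fact that a linear vector field tangent to a subvariety
lies in the Lie algebra of its stabilizer is classical; see
\cite[Section~7]{Borel}, and \cite[Theorem~2.2]{BDGMM} for a recent account. We
prove the case we need directly.

Section~\ref{s_par} fixes the definitions, and Section~\ref{s_rec} writes $\rec$
as a matrix equation. Section~\ref{s_iso} contains the dimension count and the
proof of the criterion:

\begin{Theorem*}
Let $\omega$ be a rational parallelism of type $\g$ on a variety $M$, and assume
that the center of $\g$ is zero. Then $\gal(\rec)=\{0\}$ if and only if
$(M,\omega)$ is isogenous to an algebraic group. The group can be taken to be a
closed subgroup of $\GL(\g)$ with Lie algebra $\ad\g$.
\end{Theorem*}

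Section~\ref{s_cons}, on which the theorem does not depend, treats commuting
parallelisms and gives a lower bound for $\dim\Gal(\rec)$ valid for every $\g$.
Appendix~\ref{s_app} states the one result of Picard--Vessiot theory that we use,
the formula for the dimension of the Galois group. No result of \cite{BC},
\cite{CLPT} or \cite{ABC} is used.

\section{Parallelisms}\label{s_par}

Varieties are irreducible and defined over $\C$, and $\g$ is a complex Lie algebra
of finite dimension $r$. The notions in this section and the definition of $\rec$
are those of \cite{BC}.

\begin{Definition}
A \emph{regular parallelism} of type $\g$ on a smooth variety $M$ is a regular
$\g$-valued $1$-form $\omega$ such that every $\omega_x\colon T_xM\to\g$ is
bijective and the vector fields $X_A=\omega^{-1}(A)$, $A\in\g$, satisfy
$[X_A,X_B]=X_{[A,B]}$. A \emph{rational parallelism} on a variety is a regular
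parallelism on a dense Zariski open subset.
\end{Definition}

\begin{Example}
Let $G$ be a connected algebraic group, not necessarily affine, and fix an
isomorphism $\lie(G)\simeq\g$. The left invariant Maurer--Cartan form $\theta$ is a
regular parallelism of type $\g$. For a matrix group it is $g^{-1}\dd g$. For any
$G$, differentiating $\Ad(g\exp tA)=\Ad(g)\,e^{t\ad A}$ at $t=0$ shows that the
regular map $\Ad\colon G\to\GL(\g)$ satisfies
\begin{equation}\label{eq_Ad}
\dd\Ad=\Ad\cdot\ad\theta .
\end{equation}
\end{Example}

\begin{Definition}
We call $(M,\omega)$ \emph{isogenous to an algebraic group} if there are a pair
$(G,\theta)$ as above, a variety $P$ of dimension $r$, and dominant maps
$\pi\colon P\to M$ and $q\colon P\to G$ with $\pi^*\omega=q^*\theta$.
\end{Definition}

This condition is birational, so from now on $M$ is smooth and $\omega$ is regular.
After shrinking $P$ we may also suppose that $q$ is regular and $\pi$ is \'etale.
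Then $\pi^*\omega$ is a regular parallelism of type $\g$ on $P$.

\section{Associated linear system}\label{s_rec}

\subsection{The reciprocal connection}

Let $\nabla$ be the connection on $TM$ for which all the $X_A$ are horizontal. Its
\emph{reciprocal connection} is $\rec_XY=\nabla_YX+[X,Y]$. Thus
$\rec_{X_A}Y=[X_A,Y]$, and $\rec$ is flat by the Jacobi identity. Its horizontal
sections are the vector fields that commute with every $X_A$.

Put $y=\omega(Y)$. Expanding $Y$ in a frame $X_{A_1},\dots,X_{A_r}$ gives
$\omega([X_A,Y])=X_Ay+[A,y]$. So $Y$ is horizontal exactly when
$\dd y=-(\ad\omega)\,y$. A $\GL(\g)$-valued function $\Phi$ is a fundamental matrix
of this system exactly when $F=\Phi^{-1}$ satisfies
\begin{equation}\label{eq_F}
\dd F=F\ad\omega,\qquad\text{that is,}\qquad X_AF=F\ad A\quad\text{for all }A\in\g .
\end{equation}
By flatness, \eqref{eq_F} has an invertible holomorphic solution near each point of
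$M$. It is unique up to left multiplication by a constant invertible matrix.

\subsection{Algebraic solutions}

Let $L$ be the field generated over $\C(M)$ by the entries of such a solution germ.
By Theorem~\ref{th_PV}, the Lie algebra $\gal(\rec)$ of the Galois group vanishes if
and only if $L$ is a finite extension of $\C(M)$. In geometric terms this reads as
follows.

\begin{Lemma}\label{l_cover}
We have $\gal(\rec)=\{0\}$ if and only if there are a variety $P$, an \'etale map
$\pi\colon P\to M$ and a regular map $F\colon P\to\GL(\g)$ such that
$\dd F=F\ad(\pi^*\omega)$.
\end{Lemma}

\begin{proof}
If $L/\C(M)$ is finite, take a variety $P$ with function field $L$, and shrink it
until the induced map $\pi$ is \'etale and $F$, $F^{-1}$ are regular. Each
derivation $X_A$ has only one extension to $L$, so its action on germs agrees with
that of its lift to $P$. Hence \eqref{eq_F} holds on $P$.

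Conversely, let $\sigma$ be a local holomorphic inverse of $\pi$. Then
$F\circ\sigma$ solves \eqref{eq_F}. Its entries lie in $\sigma^*\C(P)$, which is a
finite extension of $\C(M)$.
\end{proof}

\section{Construction of the isogeny}\label{s_iso}

\subsection{The image is a group}

\begin{Lemma}\label{l_group}
Assume that $\g$ is centerless. Let $\eta$ be a regular parallelism of type $\g$ on
a variety $P$, and let $F\colon P\to\GL(\g)$ be a regular map with
$\dd F=F\ad\eta$ and $F(p)=1$ for some $p\in P$. Then the Zariski closure $Z$ of
$F(P)$ in $\GL(\g)$ is a connected algebraic group with Lie algebra $\ad\g$.
\end{Lemma}

\begin{proof}
The set $Z$ is irreducible and contains $1$. Consider
\[
G=\{g\in\GL(\g) : Zg\subseteq Z\}=\bigcap_{z\in Z}z^{-1}Z .
\]
It is Zariski closed. It is a group, because $Zg\subseteq Z$ forces $Zg=Z$, both
sets being closed, irreducible and of the same dimension. Since $1\in Z$, we have
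$G\subseteq Z$.

Let $A\in\g$ and $x\in P$, and let $\gamma$ be the local integral curve of
$\eta^{-1}(A)$ with $\gamma(0)=x$. Then
$\frac{\dd}{\dd t}F(\gamma(t))=F(\gamma(t))\ad A$, so for small $t$
\[
F(x)\,e^{t\ad A}=F(\gamma(t))\in Z .
\]
If a regular function $h$ on $\GL(\g)$ vanishes on $Z$, the entire function
$t\mapsto h(F(x)e^{t\ad A})$ therefore vanishes identically. Thus
$F(P)\,e^{t\ad A}\subseteq Z$ for all $t\in\C$. Taking closures gives
$e^{t\ad A}\in G$, and so $\ad\g\subseteq\lie(G)$.

As $\g$ is centerless, $\ad$ is injective, and
\[
r=\dim\ad\g\le\dim G\le\dim Z\le\dim P=r .
\]
All these numbers are equal. Hence $\lie(G)=\ad\g$, and $G=Z$ because $Z$ is
irreducible.
\end{proof}

\subsection{The criterion}

\begin{Theorem}[Bl\'azquez-Sanz--Casale]\label{th_main}
Let $\omega$ be a rational parallelism of type $\g$ on a variety $M$, and assume
that the center of $\g$ is zero. Then $\gal(\rec)=\{0\}$ if and only if
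$(M,\omega)$ is isogenous to an algebraic group. The group can be taken to be a
closed subgroup of $\GL(\g)$ with Lie algebra $\ad\g$.
\end{Theorem}

\begin{proof}
Suppose that $\gal(\rec)=\{0\}$, and take $\pi$ and $F$ from Lemma~\ref{l_cover}.
Choose $p\in P$ and replace $F$ by $F(p)^{-1}F$. By Lemma~\ref{l_group}, $F$ maps
$P$ dominantly to a connected algebraic group $G\subseteq\GL(\g)$ with Lie algebra
$\ad\g$. Identify $\g$ with $\lie(G)$ by $\ad$. The equation
$F^{-1}\dd F=\ad(\pi^*\omega)$ then says that $F^*\theta=\pi^*\omega$. So $\pi$ and
$F$ form an isogeny.

Conversely, let $\pi\colon P\to M$ and $q\colon P\to G$ form an isogeny with any
algebraic group, with $\pi$ \'etale and $q$ regular. By \eqref{eq_Ad}, the map
$F=\Ad\circ\,q$ satisfies $\dd F=F\ad(q^*\theta)=F\ad(\pi^*\omega)$.
Lemma~\ref{l_cover} gives $\gal(\rec)=\{0\}$.
\end{proof}

\begin{Example}
Let $\g=\langle A_1,A_2\rangle$ with $[A_1,A_2]=A_1$, and let $c\in\C^*$. On
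$\C\times\C^*$ take $X_{A_1}=\partial_x$ and
$X_{A_2}=x\partial_x-c^{-1}y\partial_y$. In the basis $A_1,A_2$, a solution of
\eqref{eq_F} is
\[
F=\begin{pmatrix}y^c&xy^c\\0&1\end{pmatrix}.
\]
So the parallelism is isogenous to an algebraic group exactly when $c$ is rational.
For $c=m/n$, the cover $y=s^n$ makes $F$ a dominant map to the affine group of the
line.
\end{Example}

\section{Some consequences}\label{s_cons}

\subsection{Commuting parallelisms}

The applications in \cite[Section~5]{BC} use the criterion through
\cite[Corollary~4.7 and Remark~4.8]{BC}. That case now requires no Galois theory.

\begin{Corollary}
Let $\g$ be centerless, and let $\omega$, $\omega'$ be rational parallelisms of type
$\g$ on $M$ whose vector fields commute. Then there is a dominant rational map from
$M$ to an algebraic group $G$ under which the left and right invariant vector fields
of $G$ pull back to the vector fields of $\omega$ and $\omega'$ respectively.
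\end{Corollary}

\begin{proof}
Shrink $M$ so that both forms are regular, and fix $p\in M$. The vector fields of
$\omega'$ are $\rec$-horizontal, so $\Phi=\omega\circ\omega'^{-1}$ is a regular
fundamental matrix. Lemma~\ref{l_group}, applied to $F=\Phi(p)\Phi^{-1}$, gives a
dominant map $F\colon M\to G$ with $F^*\theta=\omega$, which is therefore \'etale.
The right invariant vector fields pull back to an $r$-dimensional space of
horizontal fields. The space of all horizontal fields has dimension $r$, and it
consists of the vector fields of $\omega'$.
\end{proof}

\subsection{A lower bound for the Galois group}

When $F$ is transcendental, the same count gives a quantitative form of
\cite[Lemma~4.5]{BC}, with no assumption on the center.

\begin{Proposition}
Let $\g$ be arbitrary, and let $E$ be the smallest algebraic subgroup of $\GL(\g)$
whose Lie algebra contains $\ad\g$. Every rational parallelism of type $\g$
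satisfies
\[
\dim\Gal(\rec)\ge\dim E-\dim\ad\g .
\]
\end{Proposition}

\begin{proof}
Let $F$ be a holomorphic solution of \eqref{eq_F} on a connected open set $U$, equal
to $1$ at some point, and let $Z$ be the Zariski closure of $F(U)$. The holomorphic
functions on $U$ form an integral domain, so $Z$ is irreducible. Its function field
is the subfield $K\subseteq L$ generated over $\C$ by the entries of $F$. The first
two paragraphs of the proof of Lemma~\ref{l_group} apply with $U$ in place of $P$,
and give $E\subseteq G\subseteq Z$.

Let $\mathfrak z$ be the center of $\g$. For $A\in\mathfrak z$ we have $X_AF=0$. A
basis of $\mathfrak z$ thus yields $L$-linearly independent derivations of $L$ over
$K$, and so $\trdeg(L/K)\ge\dim\mathfrak z$. By Theorem~\ref{th_PV},
\[
\dim E\le\trdeg(K/\C)\le r+\dim\Gal(\rec)-\dim\mathfrak z
=\dim\Gal(\rec)+\dim\ad\g . \qedhere
\]
\end{proof}

\appendix

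\section{Picard--Vessiot theory of a linear connection}\label{s_app}

Consider a flat algebraic connection on a trivial vector bundle over a smooth
variety $M$. Let $\Phi$ be a holomorphic fundamental matrix near a point of $M$, and
let $L$ be the field of meromorphic germs generated over $\C(M)$ by the entries of
$\Phi$, or equivalently of $\Phi^{-1}$. It is stable under the rational vector
fields of $M$ and its constants are $\C$, so it is a Picard--Vessiot field of the
connection. The \emph{Galois group} $\Gal$ is the group of automorphisms of $L$ over
$\C(M)$ that commute with these derivations. The following standard result is in
\cite[Chapter~VI]{Kolchin}; see also \cite[Corollary~1.30 and Appendix~D]{PS}.

\begin{Theorem}\label{th_PV}
The group $\Gal$ is a linear algebraic group, independent of the choices up to
isomorphism, and $\dim\Gal=\trdeg(L/\C(M))$.
\end{Theorem}

In the geometric language of \cite[Appendix~A]{BC}, $L$ is the function field of the
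Zariski closure of the graph of $\Phi$. Over a dense open subset of $M$ this closure
is a principal bundle with structure group $\Gal$, and the formula computes the
dimension of its fibers.

\begin{thebibliography}{9}

\bibitem{ABC}
Arenas Tirado A., Bl\'azquez-Sanz D., Casale G., Algebraic integrability and
minimality of Lie equations for transitive, finite-dimensional, non-commutative Lie
pseudogroups, \emph{SIGMA} \textbf{22} (2026), 093, arXiv:2602.19885.

\bibitem{BDGMM}
Biaggi B., Draisma J., Gesmundo F., Maraj A., Mi\v{s}inov\'a M., Computing the
continuous symmetries of a parametrized variety, arXiv:2607.02676.

\bibitem{BC}
Bl\'azquez-Sanz D., Casale G., Parallelisms \& Lie connections, \emph{SIGMA}
\textbf{13} (2017), 086, 28~pages, arXiv:1603.07915.

\bibitem{Borel}
Borel A., \emph{Linear algebraic groups}, 2nd ed., Graduate Texts in Mathematics,
Vol.~126, Springer, New York, 1991.

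\bibitem{CLPT}
Casale G., Loray F., Pereira J.V., Touzet F., Primitive Lie algebras of rational
vector fields, \emph{J.~Lie Theory} \textbf{32} (2022), 1125--1138,
arXiv:2007.12376.

\bibitem{Kolchin}
Kolchin E.R., \emph{Differential algebra and algebraic groups}, Academic Press,
New York, 1973.

\bibitem{PS}
van der Put M., Singer M.F., \emph{Galois theory of linear differential equations},
Grundlehren der Mathematischen Wissenschaften, Vol.~328, Springer, Berlin, 2003.

\bibitem{Sharpe}
Sharpe R.W., \emph{Differential geometry: Cartan's generalization of Klein's
Erlangen program}, Graduate Texts in Mathematics, Vol.~166, Springer, New York,
1997.

\end{thebibliography}

\end{document}
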